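\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dM}{\mathrm{d}}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\CM}{C^{\infty}(M)}
\newcommand{\ws}{\omega^\sharp}

\begin{document}
\title{A short proof of the correspondence between\\
pre-symplectic algebroids and symplectic Lie algebroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of the theorem of Liu, Sheng and Bai that pre-symplectic algebroids correspond bijectively to symplectic Lie algebroids. The difficult step is to show that the multiplication attached to a symplectic Lie algebroid is left-symmetric up to a prescribed exact term $\frac16DT$. We write the failure of left-symmetry in three ways, each in one line, and add the three equations. Each equation supplies one summand of $T$, and all other terms cancel.
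\end{abstract}

\section{Introduction}

A symplectic Lie algebra $(\mathfrak g,\omega)$ carries a left-symmetric multiplication, obtained by transporting the coadjoint action along $\ws:\mathfrak g\to\mathfrak g^*$ \cite{Chu}. This needs almost no computation. The multiplication is left-symmetric because the coadjoint action is a representation, and its commutator is the given bracket because $\omega$ is closed.

Symplectic Lie algebroids, studied by Nest and Tsygan in connection with deformation quantization \cite{NT}, include both symplectic Lie algebras and symplectic manifolds. Liu, Sheng and Bai \cite{LSB} found the corresponding multiplicative structures and called them pre-symplectic algebroids. Their main result \cite[Theorems 3.7 and 3.9]{LSB} is the bijection
$$
\{\text{symplectic Lie algebroids}\}\longleftrightarrow\{\text{pre-symplectic algebroids}\}
$$
given in the two directions by
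$$
x\star y=(\ws)^{-1}\Big(\Lie_x\ws(y)+\half\dM\big(\omega(x,y)\big)\Big),\qquad [x,y]_E=x\star y-y\star x.
$$
It is recalled in their work on Manin triples for left-symmetric bialgebroids \cite{LSB2}.

Because of the correction term, $\star$ is left-symmetric only up to an exact term $\frac16DT$, and most of the proof goes into this identity. In \cite{LSB}, three iterated products are paired with a fourth section and expanded into twenty-one terms. The function $T$ is then expanded separately and reduced by means of $\dM\omega=0$, and the two results are compared. We know of no other proof of the correspondence in the literature.

In this paper, we prove the full correspondence (Theorem \ref{thm:forward} and Theorem \ref{thm:converse}) without either expansion. Up to $\ws$, left multiplication by $x$ is the operator $S_x=\Lie_x+H_x$ on $1$-forms, where $H_x\xi=-\half\dM\langle\xi,x\rangle$. The failure of left-symmetry is its curvature $K(x,y)=[S_x,S_y]-S_{[x,y]_E}$. Elementary properties of the Lie derivative give three expressions for $K$, whose sum is
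$$
3K(x,y)=H_{[x,y]_E}+H_xS_y-H_yS_x
$$
(Proposition \ref{pro:key}). Applied to $\ws(z)$, the right-hand side is $\half\dM T(x,y,z)$ by the definition of $T$. The argument also shows that the coefficient $\frac16$ arises as $\frac13\cdot\frac12$. As for Lie algebras, the closedness of $\omega$ is used only to identify the commutator.

Several ingredients come from earlier work. The easier parts of the proof, Lemma \ref{lem:easy} and Theorem \ref{thm:forward}, are condensed from \cite{LSB}. The idea of deducing a Leibniz rule from an invariance axiom appears in Uchino's note \cite{Uchino}. Separating a well-behaved operation from an exact correction is the device that relates the Courant and Dorfman brackets \cite{LWX,Roytenberg}. Closest to Proposition \ref{pro:key} is a result of Sheng and Zhu \cite[Proposition 2.6]{SZ}, who consider the operators $S_x$ for the tangent bundle and read off their curvature from the known Jacobiator of the Courant bracket. So the curvature formula itself is known in another form (Remark \ref{rmk:Courant}). Our contribution is the reduction of the theorem to this formula, together with its proof by adding three expressions. No result of these papers is assumed.

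Section 2 contains the definitions and the standard facts about Lie algebroids that we need, with proofs. Section 3 contains the proof of the correspondence. All vector bundles are real and of finite rank over a manifold $M$, and all multiplications and brackets are $\mathbb R$-bilinear. The letters $x,y,z$ denote arbitrary sections of $E$, the letter $\xi$ a section of $E^*$, and $f$ a smooth function. A bracket without a subscript is a commutator of operators, and $c.p.$ stands for cyclic permutations of $x,y,z$.

\section{Preliminaries}

\subsection*{$\bullet$ Lie algebroids}

\begin{defi}
A {\bf Lie algebroid} consists of a vector bundle $E\to M$, a bundle map $\rho:E\to TM$ and a Lie bracket $[\cdot,\cdot]_E$ on $\Gamma(E)$ obeying the Leibniz rule
\begin{equation}\label{eq:Leibniz}
[x,fz]_E=f[x,z]_E+\rho(x)(f)z.
\end{equation}
\end{defi}

The differential $\dM f$ and the Lie derivative $\Lie_x\xi$ are the sections of $E^*$ given by
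\begin{equation}\label{eq:Lie}
\langle\dM f,z\rangle=\rho(z)f,\qquad
\langle\Lie_x\xi,z\rangle=\rho(x)\langle\xi,z\rangle-\langle\xi,[x,z]_E\rangle.
\end{equation}
The last expression is $\CM$-linear in $z$ by \eqref{eq:Leibniz}. We use only two identities of the Cartan calculus.

\begin{lem}\label{lem:Cartan}
In any Lie algebroid, $[\Lie_x,\Lie_y]=\Lie_{[x,y]_E}$ and $\Lie_x\dM f=\dM(\rho(x)f)$.
\end{lem}

\begin{proof}
Applying \eqref{eq:Leibniz} to the Jacobi identity for $x,y,fz$ gives
$\big(\rho([x,y]_E)f\big)z=\big([\rho(x),\rho(y)]f\big)z$. Hence $\rho$ preserves brackets, and
$$
\langle\Lie_x\dM f,z\rangle=\rho(x)\rho(z)f-\rho([x,z]_E)f=\rho(z)\rho(x)f,
$$
which is the second identity. Moreover, $\Gamma(E)$ and $\CM$ are modules over the Lie algebra $\Gamma(E)$, and \eqref{eq:Lie} is the usual formula for the induced module structure on $\mathrm{Hom}_{\mathbb R}(\Gamma(E),\CM)\supset\Gamma(E^*)$. This gives the first identity.
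\end{proof}

For $\omega\in\Gamma(\wedge^2E^*)$, write $\ws(x)=\omega(x,\cdot)$ and
\begin{equation}\label{eq:domega}
\begin{split}
(\dM\omega)(x,y,z)={}&\rho(x)\omega(y,z)-\rho(y)\omega(x,z)+\rho(z)\omega(x,y)\\
&-\omega([x,y]_E,z)+\omega([x,z]_E,y)-\omega([y,z]_E,x).
\end{split}
\end{equation}
This expression makes sense for any skew-symmetric bracket. A Lie algebroid with a nondegenerate $\omega$ satisfying $\dM\omega=0$ is called a {\bf symplectic Lie algebroid}.

\subsection*{$\bullet$ Pre-symplectic algebroids}

From now on, $E$ is a vector bundle, $\rho:E\to TM$ is a bundle map, and $\omega\in\Gamma(\wedge^2E^*)$ is nondegenerate. The form $\omega$ is written $(\cdot,\cdot)_-$ in \cite{LSB}. Put $Df=(\ws)^{-1}\dM f$, so that $\omega(Df,z)=\rho(z)f$. For a multiplication $\star$ on $\Gamma(E)$, set
\begin{align}
(x,y,z)&=x\star(y\star z)-(x\star y)\star z,\notag\\
T(x,y,z)&=\omega(x\star y-y\star x,z)+\omega(x,y\star z)-\omega(y,x\star z).\label{eq:T}
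\end{align}

\begin{defi}[\cite{LSB}]\label{def:presymp}
The quadruple $(E,\star,\rho,\omega)$ is a {\bf pre-symplectic algebroid} if, with $[x,y]_E=x\star y-y\star x$,
\begin{itemize}
\item[(i)] $(x,y,z)-(y,x,z)=\frac16DT(x,y,z)$;
\item[(ii)] $\rho(x)\omega(y,z)=\omega\big(x\star y-\half D(\omega(x,y)),z\big)+\omega(y,[x,z]_E)$.
\end{itemize}
\end{defi}

The left-hand side of (i) can be written as
\begin{equation}\label{eq:defect}
(x,y,z)-(y,x,z)=x\star(y\star z)-y\star(x\star z)-[x,y]_E\star z.
\end{equation}

\section{The correspondence between pre-symplectic algebroids and symplectic Lie algebroids}

In this section, we pass first from multiplications to brackets and then back. Both directions use the relation
\begin{equation}\label{eq:R}
\omega(x\star y,z)=\rho(x)\omega(y,z)-\omega(y,[x,z]_E)+\half\rho(z)\omega(x,y).
\end{equation}
When the bracket is the commutator of $\star$, this relation is exactly condition (ii).

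\begin{lem}\label{lem:easy}
Suppose that a multiplication $\star$ and a skew-symmetric bracket $[\cdot,\cdot]_E$ satisfy \eqref{eq:R}. Then the bracket obeys the Leibniz rule \eqref{eq:Leibniz}. It is the commutator of $\star$ if and only if $\dM\omega=0$.
\end{lem}

\begin{proof}
Replace $z$ by $fz$ in \eqref{eq:R} and subtract $f$ times \eqref{eq:R}. This leaves
$$
\omega\big(y,\ \rho(x)(f)z+f[x,z]_E-[x,fz]_E\big)=0.
$$
Next, subtract from \eqref{eq:R} the same relation with $x$ and $y$ exchanged. Comparison with \eqref{eq:domega} gives
$$
\omega(x\star y-y\star x-[x,y]_E,\,z)=(\dM\omega)(x,y,z).
$$
Both claims now follow from the nondegeneracy of $\omega$.
\end{proof}

\begin{thm}\label{thm:forward}
If $(E,\star,\rho,\omega)$ is a pre-symplectic algebroid, then the commutator $[\cdot,\cdot]_E$ of $\star$ makes $(E,[\cdot,\cdot]_E,\rho,\omega)$ a symplectic Lie algebroid.
\end{thm}

\begin{proof}
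By (ii) and Lemma \ref{lem:easy}, only the Jacobi identity remains to be proved. With $t(x,y,z)=\omega(x\star y,z)+\omega(x\star z,y)$, we have $T(x,y,z)=t(x,y,z)-t(y,z,x)$. So the cyclic sum of $T$ is zero. The cyclic sum of \eqref{eq:defect} is $[x,[y,z]_E]_E+c.p.$, which therefore vanishes by (i).
\end{proof}

For the converse, let $(E,[\cdot,\cdot]_E,\rho)$ be any Lie algebroid. Define operators on $\Gamma(E^*)$ by
$$
H_x\xi=-\half\dM\langle\xi,x\rangle,\qquad S_x=\Lie_x+H_x,\qquad K(x,y)=[S_x,S_y]-S_{[x,y]_E}.
$$

\begin{pro}\label{pro:key}
In any Lie algebroid,
\begin{equation}\label{eq:key}
3K(x,y)=H_{[x,y]_E}+H_xS_y-H_yS_x.
\end{equation}
\end{pro}

\begin{proof}
By the second identity of Lemma \ref{lem:Cartan},
$$
[\Lie_x,H_y]\xi=-\half\dM\big(\rho(x)\langle\xi,y\rangle-\langle\Lie_x\xi,y\rangle\big),
\qquad
S_x\dM f=\half\dM(\rho(x)f)=-H_x\dM f.
$$
Using \eqref{eq:Lie} in the first formula, and taking $f=-\half\langle\xi,y\rangle$ in the second, we get
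\begin{equation}\label{eq:rules}
[\Lie_x,H_y]=H_{[x,y]_E},\qquad S_xH_y=-H_xH_y.
\end{equation}
Since also $[\Lie_x,\Lie_y]=\Lie_{[x,y]_E}$, we have $[\Lie_x,S_y]=S_{[x,y]_E}$. Hence $K(x,y)=[S_x-\Lie_x,S_y]=[H_x,S_y]$. As $K$ is skew-symmetric, $K(x,y)=[S_x,H_y]$ as well. Now \eqref{eq:rules} gives
\begin{alignat*}{2}
K(x,y)&=[H_x,S_y]&&=H_xS_y+H_yH_x,\\
K(x,y)&=[S_x,H_y]&&=-H_yS_x-H_xH_y,\\
K(x,y)&=[\Lie_x+H_x,H_y]&&=H_{[x,y]_E}+H_xH_y-H_yH_x.
\end{alignat*}
The sum of these three lines is \eqref{eq:key}.
\end{proof}

\begin{thm}\label{thm:converse}
Given a symplectic Lie algebroid $(E,[\cdot,\cdot]_E,\rho,\omega)$, define $\star$ by
\begin{equation}\label{eq:star}
\ws(x\star y)=\Lie_x\ws(y)+\half\dM\big(\omega(x,y)\big).
\end{equation}
Then $[\cdot,\cdot]_E$ is the commutator of $\star$, and $(E,\star,\rho,\omega)$ is a pre-symplectic algebroid. This construction and that of Theorem \ref{thm:forward} are mutually inverse.
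\end{thm}

\begin{proof}
Evaluated on $z$, equation \eqref{eq:star} is \eqref{eq:R}. By Lemma \ref{lem:easy}, the bracket is the commutator of $\star$, and so (ii) holds.

By the definition of $H_x$, we have $H_x\ws(y)=\half\dM(\omega(x,y))$. Thus \eqref{eq:star} says that $\ws(x\star y)=S_x\ws(y)$. Using \eqref{eq:defect}, \eqref{eq:key} and \eqref{eq:T} in turn, we obtain
\begin{align*}
3\,\ws\big((x,y,z)-(y,x,z)\big)&=3K(x,y)\ws(z)\\
&=H_{[x,y]_E}\ws(z)+H_x\ws(y\star z)-H_y\ws(x\star z)\\
&=\half\dM\big(T(x,y,z)\big).
\end{align*}
This is (i).

We have already seen that the commutator recovers the bracket. In the other order, a pre-symplectic multiplication and its commutator satisfy \eqref{eq:R} by (ii), so \eqref{eq:star} recovers the multiplication.
\end{proof}

This completes the proof of the correspondence. The proof also shows that $T$ can be removed from the definition.

\begin{cor}
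Suppose that $\star$ satisfies condition {\rm(ii)} of Definition \ref{def:presymp}. Then it satisfies condition {\rm(i)} if and only if its commutator satisfies the Jacobi identity.
\end{cor}

\begin{proof}
One implication is contained in Theorem \ref{thm:forward}. If the Jacobi identity holds, the commutator defines a symplectic Lie algebroid by Lemma \ref{lem:easy}, and $\star$ is given by \eqref{eq:star}. Then (i) follows from Theorem \ref{thm:converse}.
\end{proof}

\begin{rmk}\label{rmk:Courant}
The Courant bracket \cite{Courant,LWX} of two sections $x+\xi$ and $y+\eta$ of $E\oplus E^*$ is $[x,y]_E+S_x\eta-S_y\xi$. Its Jacobiator on the triple $x,y,\xi$ is $-K(x,y)\xi$, which by \eqref{eq:key} equals
$$
\tfrac16\dM\big(\langle\xi,[x,y]_E\rangle+\langle S_y\xi,x\rangle-\langle S_x\xi,y\rangle\big).
$$
This is the known formula for that Jacobiator, as used in \cite{SZ} for $E=TM$. Thus $\ws$ turns condition (i) into the Jacobi anomaly of the Courant bracket, and Proposition \ref{pro:key} proves both.
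\end{rmk}

\begin{ex}
The two sides of (i) can be nonzero already for $E=T\mathbb R^2$ with $\omega=\dM p\wedge\dM q$. For functions $a,b$ of $p$, formula \eqref{eq:star} gives $(a\partial_p)\star(b\partial_q)=\half(ab)'\partial_q$. Take $x=\partial_p$, $y=p\partial_p$ and $z=p\partial_q$. Then
$$
(x,y,z)-(y,x,z)=\big(\tfrac12-\tfrac14-\tfrac12\big)\partial_q=-\tfrac14\partial_q,
\qquad T(x,y,z)=p+p-\tfrac12p=\tfrac32p.
$$
Since $Dp=-\partial_q$, this agrees with (i).
\end{ex}

\end{document}
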